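\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}
{\begin{trivlist}\item \textsc{Proof:}~}{\hfill $\Box$\end{trivlist}}

\newcommand{\ma}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Lres}{\mathcal{L}_{\mathrm{res}}}
\newcommand{\Llip}{\mathcal{L}_{\mathrm{Lip}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}

\title{An Ax--Kochen--Ershov theorem for o-minimal fields with arbitrary convex valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an o-minimal expansion of a field and let $V$ be any proper convex subring. We prove that $(R,V)$ eliminates quantifiers relative to its residue field. Nothing is assumed about $V$ or the residue field, and no constants are added. Consequently the residue field is always stably embedded, and it controls elementary equivalence and elementary extensions of $(R,V)$. The proof rests on a geometric theorem: a definable family of subsets of the unit cube becomes Lipschitz for the Hausdorff distance after a definable change of parameters. We also axiomatize the residue fields that occur, and prove uniform finiteness in all imaginary sorts of $(R,V)$.
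\end{abstract}

\section{Introduction}

We fix a complete o-minimal theory $T$ extending the theory of real closed ordered fields. The letter $R$ stands for a model of $T$, and $V$ for a proper convex subring of $R$. The maximal ideal of $V$ is $\ma$, the residue field is $\bk$, and $\pi\colon V\to\bk$ is the residue map. We abbreviate $\pi(X\cap V^n)$ to $\pi X$. Three expansions of the ordered field $\bk$ will occur. The structure $\bk_\emptyset$ has a predicate for $\pi X$ whenever $X$ is $\emptyset$-definable in $R$; its language $\Lres$ depends only on $T$. The structures $\bk_R$ and $\bk_{(R,V)}$ have predicates for the residues of all sets definable with parameters in $R$ and in $(R,V)$, respectively.

Convex valuations are the model theorist's tool for taking limits in o-minimal geometry (see Br\"ocker \cite{brocker} and van den Dries \cite{limit}), and the definable sets of $(R,V)$ have been described under successively weaker hypotheses. Cherlin and Dickmann \cite{cd} treated pure real closed fields. Van den Dries and Lewenberg \cite{dl} proved quantifier elimination when $V$ is $T$-convex, that is, closed under all continuous $\emptyset$-definable functions $R\to R$. Van den Dries \cite{tconv2} showed that the residue field is then stably embedded. Ma\v{r}\'ikov\'a \cite{m1}, \cite{m2} axiomatized the larger class of pairs for which $\bk_R$ is o-minimal. For this class Ealy and Ma\v{r}\'ikov\'a proved model completeness in \cite{em1}, and improved it to quantifier elimination in \cite{em2}:

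\begin{theorem}[\cite{em1}, \cite{em2}]\label{old}
Suppose that $\bk_R$ is o-minimal.
\begin{itemize}
\item[$a)$] The pair $(R,V)$ eliminates quantifiers after the elements of an elementary substructure of $(R,V)$ are named.
\item[$b)$] The residue field is stably embedded, and $\bk_R$ and $\bk_{(R,V)}$ have the same definable sets.
\end{itemize}
\end{theorem}
In \cite{em2}, part a) is obtained from a condition $\ast$ on the cut of $V$, which is weaker than o-minimality of $\bk_R$ but does not always hold. The proof of part b) uses o-minimality of the residue field in an essential way, through a theorem of Hasson and Onshuus \cite{ho}. Results under other hypotheses are due to Tressl \cite{tressl} and, for analytic structures, to Nguyen, Stout and Vermeulen \cite{nsv}.

The hypothesis of Theorem \ref{old} is restrictive. In a model of the theory of the real exponential field, it fails for every $V$ that is not closed under $\exp$. Even for the convex hull of $\mathbb{Q}$ it is only known under extra assumptions on $R$; see the corrections to \cite{em1} in \cite{em2}. For an arbitrary pair, the main result available has been the theorem of Baisalov and Poizat \cite{bp}: the definable sets of $(R,V)$ are externally definable in $R$, so $(R,V)$ is weakly o-minimal.

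Our main result applies to all pairs (see Theorem \ref{rqe} for a stronger form).

\begin{theorem}\label{main}
For every formula $\phi(x_1,\dots,x_m)$ in the language of $(R,V)$ there are a map $g\colon R^m\to[0,1]^l$, $\emptyset$-definable in $T$, and an $\Lres$-formula $\theta$ such that
$$(R,V)\models\phi(a)\iff\bk_\emptyset\models\theta(\pi g(a))$$
for every $R\models T$, every proper convex subring $V$ of $R$, and every $a\in R^m$.
\end{theorem}

\begin{corollary}\label{maincor}
Let $(R,V)$ and $(R',V')$ be models of $T$ with proper convex subrings.
\begin{itemize}
\item[$a)$] The residue field is stably embedded in $(R,V)$, and its induced structure is $\bk_\emptyset$. In particular $\bk_\emptyset$, $\bk_R$ and $\bk_{(R,V)}$ have the same definable sets.
\item[$b)$] $(R,V)\equiv(R',V')$ if and only if $\bk_\emptyset\equiv\bk'_\emptyset$.
\item[$c)$] If $(R,V)\subseteq(R',V')$, then $(R,V)\preceq(R',V')$ if and only if $\bk_\emptyset\preceq\bk'_\emptyset$.
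\end{itemize}
\end{corollary}
Thus Theorem \ref{old} b) needs no hypothesis, and there is an Ax--Kochen--Ershov principle in which the value group does not appear. Theorem \ref{old} a) is a case of Theorem \ref{main} in which the quantifiers of $\theta$ can also be removed. In general they cannot, as we show by an example.

Theorem \ref{main} comes from a statement that mentions no valuation (see Theorem \ref{param}).

\begin{theorem}\label{introlip}
Let $(X_a)_{a\in A}$ be an $R$-definable family of nonempty subsets of $[0,1]^n$, and let $d=\dim A$. There are $N\in\mathbb{N}$ and finitely many $R$-definable maps $\varphi\colon(0,1)^d\to A$, whose images cover $A$, such that the Hausdorff distance between $X_{\varphi(u)}$ and $X_{\varphi(v)}$ is at most $N|u-v|$ for all $u,v$.
\end{theorem}
Over the reals this is a quantitative form of the definability of Hausdorff limits, which follows from the Marker--Steinhorn theorem \cite{ms} (see also \cite{brocker}, \cite{limit}, \cite{ls}). What matters here is that $N$ is an integer. An inequality with an integer constant can be reduced modulo any convex subgroup, however the definable functions act on that subgroup.

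Theorem \ref{introlip} is proved in Section \ref{slip}. We choose definably, for each parameter, finitely many points at which the family moves nearly as fast as possible. For one parameter this idea goes back to Kurdyka \cite{kurdyka}. It was applied to level curves by Ma\v{r}\'ikov\'a \cite{m2} and to set-valued maps by Daniilidis and Drusvyatskiy \cite{dd}. To control all directions in the parameter space at once, we maximize a determinant, as in Auerbach's lemma, and then use the Yomdin--Gromov parametrization in the form proved by Pila and Wilkie \cite{pw}.

In Section \ref{sres} we pass to residues, and in Section \ref{sqe} we prove Theorem \ref{main} and its corollaries. Section \ref{scuts} extends the theorem to all valuational cuts and determines which residue fields occur, up to elementary equivalence. Section \ref{suf}, which does not depend on the earlier sections, proves that $(R,V)^{eq}$ has uniform finiteness. This answers a question that Halevi, Hasson and Peterzil \cite{hhp} asked for $T$-convex $V$. Section \ref{sexample} contains the example.

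\bigskip\noindent
{\bf Notation and conventions.}
The language of $T$ is $\La_0$. After an extension by definitions, it has a symbol for each $\emptyset$-definable function, so $T$ eliminates quantifiers. The language of $(R,V)$ is $\La=\La_0\cup\{V\}$. When no structure is mentioned, {\em definable\/} means definable in $R$ with parameters. A $\emptyset$-definable set or map is regarded as defined in all models of $T$ at once. We write $R\langle t\rangle$ for the model generated by $t$ over $R$. Cell decomposition, dimension, definable choice and the mean value theorem are used as in \cite{book}.

We put $I=[0,1]\subseteq R$ and give $R^n$ the maximum norm $|\cdot|$. For definable $X\subseteq R^n$ we use the truncated distance
$$\dist(x,X)=\inf\big(\{1\}\cup\{|x-y|:\ y\in X\}\big),$$
which is a $1$-Lipschitz function of $x$ with values in $I$. Fibers of sets and functions are written $X_a$ and $f_a$, and $\Gamma f$ is the graph of $f$.

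\section{Lipschitz families}\label{slip}

No valuation occurs in this section. We fix $n\geq1$.

\begin{definition}
A {\em Lipschitz family\/} is a definable function $f\colon A\times I^n\to I$ such that $|f(a,x)-f(a,y)|\leq|x-y|$ for all $a\in A$ and $x,y\in I^n$.
\end{definition}
Nothing is required of the dependence on $a$, and $A$ may be unbounded. We shall use the case $r=1$ of Theorem 2.3 in \cite{pw}, which holds in every o-minimal field.

\begin{fact}\label{yg}
Let $X\subseteq I^l$ be definable of dimension $d\geq1$. There are $N\in\mathbb{N}$ and finitely many definable $C^1$-maps $\psi\colon(0,1)^d\to X$, whose images cover $X$, such that $|D\psi(u)w|\leq N|w|$ for all $u\in(0,1)^d$ and $w\in R^d$.
\end{fact}
In the next two lemmas, $d\geq1$, the set $A\subseteq(0,1)^d$ is open, and $f\colon A\times I^n\to I$ is a Lipschitz family. Let $U$ be the set of points of $A\times(0,1)^n$ that have a neighborhood on which $f$ is $C^1$. For $(a,x)\in U$, let $\nabla f(a,x)\in R^d$ be the gradient of $f$ {\em with respect to $a$}, and put
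$$W_a=\{\nabla f(a,x):\ x\in U_a\}.$$
Suppose that $t\mapsto(a(t),x(t))$ is a definable $C^1$-curve in $U$, and let $y(t)=f(a(t),x(t))$. Since each $f_a$ is $1$-Lipschitz, the chain rule gives
\begin{equation}\label{chain}
|\nabla f(a(t),x(t))\cdot a'(t)|\leq|y'(t)|+|x'(t)|.
\end{equation}

\begin{lemma}\label{generic}
There is an open definable $A'\subseteq A$ with $\dim(A\setminus A')<d$ such that
\begin{itemize}
\item[$a)$] $\dim(I^n\setminus U_a)<n$ for all $a\in A'$;
\item[$b)$] $f$ is continuous on $A'\times I^n$;
\item[$c)$] $W_a$ is a bounded subset of $R^d$ for each $a\in A'$.
\end{itemize}
\end{lemma}
\begin{proof}
By $C^1$-cell decomposition, $(A\times I^n)\setminus U$ has dimension less than $d+n$. So the inequality in a) fails only on a subset of $A$ of dimension less than $d$.

Where it holds, $U_a$ is dense in $I^n$. For $z\in U_a$ we have
$$|f(b,y)-f(a,x)|\leq|y-z|+|f(b,z)-f(a,z)|+|z-x|,$$
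and $f$ is continuous at $(a,z)$. Taking $z$ close to $x$ shows that $f$ is continuous at $(a,x)$. Thus b) follows from a).

Suppose that $W_a$ is unbounded for all $a$ in a set of dimension $d$. Then there are a standard basis vector $e$ and a segment $a(t)=a_0+te$, $0<t<\ell$, in $A$ such that $W_{a(t)}\cdot e$ is unbounded for each $t$. For $K\in R^{>0}$ choose $x_K(t)\in U_{a(t)}$, definably in $(K,t)$, with
$$|\nabla f(a(t),x_K(t))\cdot e|>K.$$
Put $\gamma_K(t)=\big(x_K(t),f(a(t),x_K(t))\big)\in I^{n+1}$. By monotonicity and uniform finiteness there is $M\in\mathbb{N}$, independent of $K$, such that all coordinates of $\gamma_K$ are $C^1$ and monotone on some interval of length at least $\ell/M$. By (\ref{chain}), a sum of these coordinates with suitable signs has derivative greater than $K$ on that interval. This sum varies by at most $n+1$. Hence $K\ell/M\leq n+1$ for all $K\in R^{>0}$, which is absurd.

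We obtain $A'$ by removing from $A$ the closures of the two exceptional sets.
\end{proof}

\begin{lemma}\label{speed}
There are an open definable $A''\subseteq A'$ with $\dim(A\setminus A'')<d$ and a definable $C^1$-map $h\colon A''\to I^l$, of the form $h(a)=(a,\dots)$, such that
$$|\nabla f(a,x)\cdot v|\leq4d\,|Dh(a)v|\quad\mbox{for all }a\in A'',\ x\in U_a,\ v\in R^d.$$
\end{lemma}
\begin{proof}
Fix $a\in A'$, and let $W$ consist of $W_a$ and the standard basis of $R^d$. This set is definable and bounded, so
$$\delta=\sup\{|\det(w_1,\dots,w_d)|:\ w_1,\dots,w_d\in W\}$$
exists in $R$, and $\delta\geq1$. Take $w_1,\dots,w_d\in W$ with $|\det(w_1,\dots,w_d)|\geq\delta/2$. By Cramer's rule, each $w\in W$ equals $\sum_ic_iw_i$ with all $|c_i|\leq2$. If $w_i\in W_a$, take $x_i\in U_a$ with $w_i=\nabla f(a,x_i)$; otherwise take any $x_i\in U_a$. Then
\begin{equation}\label{span}
|\nabla f(a,x)\cdot v|\leq2\sum_{i=1}^d\max\big(|v|,\,|\nabla f(a,x_i)\cdot v|\big)
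\end{equation}
for all $x\in U_a$ and $v\in R^d$.

This is a definable condition on $(a,x_1,\dots,x_d)$. So there are definable maps $a\mapsto x_i(a)\in U_a$ satisfying it. They are $C^1$ on an open definable $A''\subseteq A'$ with $\dim(A\setminus A'')<d$, and then so are the functions $y_i(a)=f(a,x_i(a))$. Set
$$h(a)=\big(a,x_1(a),y_1(a),\dots,x_d(a),y_d(a)\big).$$
Clearly $|v|\leq|Dh(a)v|$, and by (\ref{chain}),
$$|\nabla f(a,x_i(a))\cdot v|\leq|Dy_i(a)v|+|Dx_i(a)v|\leq2|Dh(a)v|.$$
Now apply (\ref{span}).
\end{proof}

\begin{theorem}\label{param}
Let $f\colon A\times I^n\to I$ be a Lipschitz family with $\dim A\leq d$. There are $N\in\mathbb{N}$ and finitely many definable maps $\varphi\colon(0,1)^d\to A$, whose images cover $A$, such that
$$|f(\varphi(u),x)-f(\varphi(v),x)|\leq N|u-v|\quad\mbox{for all }u,v\in(0,1)^d,\ x\in I^n.$$
\end{theorem}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. The conclusion is preserved under finite unions and definable bijections of parameter sets. Parameter sets of dimension less than $d$ are covered by the inductive hypothesis, after adding a dummy variable. We may therefore assume that $A$ is a nonempty open subset of $(0,1)^d$ and that $A=A'=A''$ in the two lemmas.

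Apply Fact \ref{yg} to $h(A)$, which has dimension $d$. Let $N_0\in\mathbb{N}$ be the bound and $\psi$ one of the maps obtained. The first $d$ coordinates of $\psi$ form a $C^1$-map $\varphi\colon(0,1)^d\to A$ with $h\circ\varphi=\psi$. The images of these maps $\varphi$ cover $A$.

Fix $u,v\in(0,1)^d$ and put $a(t)=\varphi(u+t(v-u))$ for $t\in I$. By Lemma \ref{speed},
\begin{equation}\label{bound}
|\nabla f(a(t),x)\cdot a'(t)|\leq4d\,|(h\circ a)'(t)|\leq4dN_0|u-v|
\end{equation}
whenever $x\in U_{a(t)}$. The set $\{(t,x)\in I\times I^n:\ x\notin U_{a(t)}\}$ has dimension at most $n$, by Lemma \ref{generic} a). Hence, for all $x\in I^n$ outside a set of dimension less than $n$, only finitely many $t$ satisfy $x\notin U_{a(t)}$. For such $x$, the function $t\mapsto f(a(t),x)$ is continuous, and (\ref{bound}) bounds its derivative away from finitely many points. By the mean value theorem,
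$$|f(\varphi(u),x)-f(\varphi(v),x)|\leq4dN_0|u-v|.$$
These $x$ are dense in $I^n$, so the inequality holds for all $x\in I^n$.
\end{proof}
Theorem \ref{introlip} is the case $f(a,x)=\dist(x,X_a)$, since the Hausdorff distance between $X_a$ and $X_b$ is $\sup_{x\in I^n}|f(a,x)-f(b,x)|$.

\begin{definition}
We let $\Lambda_m$ be the set of $\emptyset$-definable functions $I^m\to I$ that are $N$-Lipschitz for some $N\in\mathbb{N}$.
\end{definition}

\begin{corollary}\label{factor}
Let $f\colon A\times I^n\to I$ be a $\emptyset$-definable Lipschitz family, with $A\neq\emptyset$ and $d=\dim A$. There are a $\emptyset$-definable map $g\colon A\to I^{d+1}$ and $F\in\Lambda_{d+1+n}$ such that, in every model of $T$,
$$f(a,x)=F(g(a),x)\quad\mbox{for all }a\in A,\ x\in I^n.$$
\end{corollary}
\begin{proof}
It suffices to work in the prime model of $T$, where every definable map is $\emptyset$-definable. Let $N$ and $\varphi_1,\dots,\varphi_s$ be as in Theorem \ref{param}, and put $L=\max(N,s)$. Choose definably $g(a)=(j/s,u)$ with $\varphi_j(u)=a$. Then
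$$|f(a,x)-f(b,x)|\leq L|g(a)-g(b)|.$$
Indeed, if the indices $j$ chosen for $a$ and $b$ agree, this is Theorem \ref{param}; if they differ, the right side is at least $1$. McShane's extension formula
$$F(z,x)=\min\Big(1,\ \inf_{b\in A}\big(f(b,x)+L|z-g(b)|\big)\Big)$$
now gives an $(L+1)$-Lipschitz function with $F(g(a),x)=f(a,x)$.
\end{proof}

\begin{remark}
Let $R$ expand the real field, and let $(X_a)_{a\in A}$ be a definable family of nonempty compact subsets of $I^n$, with $d=\dim A$. By Theorem \ref{introlip}, the closure of the family in the Hausdorff metric is a finite union of Lipschitz images of $[0,1]^d$. It can therefore be covered by $O(\epsilon^{-d})$ balls of radius $\epsilon$ as $\epsilon\to0$.
\end{remark}

\section{Residues of families}\label{sres}

We call a convex subgroup $G$ of $(R,+)$ {\em admissible\/} if $G\neq\{0\}$ and $1\notin G$. In this section $G$ is admissible, $Q_G$ is the image of $I$ in $R/G$, and $\pi\colon I\to Q_G$ is the quotient map. The main example is $G=\ma$. Then $Q_\ma$ is the unit interval of $\bk$, and $\pi$ is the restriction of the residue map.

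Since $G$ is convex and closed under multiplication by integers, each $F\in\Lambda_m$ induces a function
$$\overline F\colon Q_G^m\to Q_G,\qquad\overline F(\pi x)=\pi F(x).$$
When $G=\ma$, the graph of $\overline F$ is $\pi\Gamma F$, which is a basic relation of $\bk_\emptyset$.

\begin{lemma}\label{distance}
Let $X\subseteq R^n$ be definable and $x\in R^n$. Then $\dist(x,X)\in G$ if and only if $|x-y|\in G$ for some $y\in X$.
\end{lemma}
\begin{proof}
Suppose $\dist(x,X)\in G$, and take $\epsilon\in G^{>0}$. Then $\dist(x,X)+\epsilon$ lies in $G$, so it is less than $1$, and some $y\in X$ satisfies $|x-y|<\dist(x,X)+\epsilon$. The converse is clear.
\end{proof}

\begin{lemma}\label{residue}
Let $X\subseteq R^m\times I^n$ be $\emptyset$-definable. There are a $\emptyset$-definable map $g\colon R^m\to I^{m+1}$ and $F\in\Lambda_{m+1+n}$ such that
$$\pi(X_a)=\{\eta\in Q_G^n:\ \overline F(\pi g(a),\eta)=0\}$$
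for all $R\models T$, all admissible $G\subseteq R$, and all $a\in R^m$.
\end{lemma}
\begin{proof}
Apply Corollary \ref{factor} to $f(a,x)=\dist(x,X_a)$. For $x\in I^n$, Lemma \ref{distance} says that $\pi x\in\pi(X_a)$ if and only if $F(g(a),x)\in G$.
\end{proof}
The residue of $X_a$ is not in general determined by the residue of $a$, even when $a\in I^m$. The content of Lemma \ref{residue} is that it is determined by the residues of finitely many definable functions of $a$.

\section{A relative quantifier elimination result}\label{sqe}

In this section we extend the residue map to $R$ by setting $\pi x=0$ for $x\notin V$. We consider two-sorted structures $(R,\bk^*,\pi)$, where $\bk^*$ is an arbitrary expansion of $\bk_\emptyset$ to a fixed language $\La^*\supseteq\Lres$. The structure $(R,\bk_\emptyset,\pi)$ is interpretable in $(R,V)$ without parameters.

In any ordered field, the function
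$$s(y)=\frac12+\frac{y}{2(1+|y|)}$$
is a bijection onto the interval $(0,1)$. If $y\in V$, then $\pi s(y)=s(\pi y)$. If $y\notin V$, then $\pi s(y)\in\{0,1\}$. Hence
\begin{equation}\label{inV}
y\in V\iff0<\pi s(y)<1,
\end{equation}
and we may regard $\La$-formulas as two-sorted formulas. Moreover,
\begin{equation}\label{tau}
\pi y=\tau(\pi s(y))\quad\mbox{for all }y\in R,
\end{equation}
where $\tau\colon\bk\to\bk$ is $s^{-1}$ on $(0,1)$ and $0$ elsewhere. Below, Latin variables range over $R$, and $\xi,\eta$ are tuples of variables ranging over $\bk$.

\begin{theorem}\label{rqe}
For every two-sorted formula $\phi(x,\xi)$, with $x=(x_1,\dots,x_m)$, there are a $\emptyset$-definable map $g\colon R^m\to I^l$ and an $\La^*$-formula $\theta$ such that
$$\phi(x,\xi)\longleftrightarrow\theta(\pi g(x),\xi)$$
holds in all structures $(R,\bk^*,\pi)$. If $\phi$ is an existential $\La$-formula, then $\theta$ can be taken to be an existential $\Lres$-formula.
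\end{theorem}
\begin{proof}
Call a formula {\em reduced\/} if it is equivalent, in all these structures, to some $\theta(\pi g(x),\xi)$. We show by induction that all formulas are reduced.

An $\La_0$-formula is equivalent to $\pi\chi(x)=1$, where $\chi$ is the characteristic function of the set it defines. An atomic formula of the second sort has the form $\theta_0(\pi h_1(x),\dots,\pi h_l(x),\xi)$, where $\theta_0$ is an $\La^*$-formula and the $h_i$ are $\La_0$-terms. By (\ref{tau}) it is reduced, with $g=(s\circ h_1,\dots,s\circ h_l)$. Reduced formulas are closed under Boolean combinations, since maps $g$ can be concatenated. They are plainly closed under quantification over $\bk$.

It remains to consider
$$\exists y\ \theta(\pi h(x,y),\xi),$$
where $h\colon R^{m+1}\to I^n$ is $\emptyset$-definable. Let $X=\{(x,h(x,y)):\ x\in R^m,\ y\in R\}$. The formula says that $\theta(\eta,\xi)$ holds for some $\eta\in\pi(X_x)$. With $g$ and $F$ as in Lemma \ref{residue}, it is therefore equivalent to
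\begin{equation}\label{exists}
\exists\eta\ \big((\pi g(x),\eta,0)\in\pi\Gamma F\ \wedge\ \theta(\eta,\xi)\big),
\end{equation}
which is of the required form.

For the last assertion, (\ref{inV}) shows that a quantifier-free $\La$-formula is reduced with $\theta$ a quantifier-free $\Lres$-formula. If $\theta$ is existential, then so is (\ref{exists}).
\end{proof}
Theorem \ref{main} is the case $\La^*=\Lres$ with $\xi$ empty. The next two corollaries contain Corollary \ref{maincor}.

\begin{corollary}\label{stable}
Let $Y\subseteq\bk^n$ be definable in $(R,\bk^*,\pi)$ over a tuple $b$ from $R$ and a tuple $\beta$ from $\bk$. Then $Y$ is definable in $\bk^*$ over $\beta$ and $\pi g(b)$, for some $\emptyset$-definable map $g$. If $Y$ is $\emptyset$-definable in $(R,\bk^*,\pi)$, then it is $\emptyset$-definable in $\bk^*$.
\end{corollary}
\begin{proof}
The first assertion is Theorem \ref{rqe}. If $b$ is empty, then $g$ is a $\emptyset$-definable point, and $\pi g$ is defined in $\bk_\emptyset$ by the predicate $\pi\{g\}$.
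\end{proof}
We also need a translation in the opposite direction. By Lemma \ref{distance}, for $z\in V^n$ and definable $X\subseteq R^n$,
\begin{equation}\label{back}
\pi z\in\pi X\iff\dist(z,X)\in\ma.
\end{equation}
Furthermore, $y\in\ma$ if and only if $y=0$ or $1/y\notin V$. The relations $=$ and $\leq$ on $\bk$ are among the sets $\pi X$, and $\pi$ is a ring homomorphism on $V$. So if $\theta$ is a quantifier-free $\Lres$-formula, then $\theta(\pi z)$ is equivalent, for $z\in V^n$ and uniformly in $(R,V)$, to a quantifier-free $\La$-formula. The same then holds with ``existential'' in place of ``quantifier-free''.

In particular, if $(R,V)\subseteq(R',V')$ are models of $T$ with proper convex subrings, then $\bk_\emptyset$ is a substructure of $\bk'_\emptyset$.

\begin{corollary}\label{ake}
We have $(R,V)\equiv(R',V')$ if and only if $\bk_\emptyset\equiv\bk'_\emptyset$. An inclusion $(R,V)\subseteq(R',V')$ is elementary if and only if $\bk_\emptyset\preceq\bk'_\emptyset$. Similarly, $(R,V)$ is existentially closed in $(R',V')$ if and only if $\bk_\emptyset$ is existentially closed in $\bk'_\emptyset$.
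\end{corollary}
\begin{proof}
The implications from left to right follow from the interpretation of $\bk_\emptyset$ just described. For the converses, Theorem \ref{rqe} and the proof of Corollary \ref{stable} turn each $\La$-sentence into an $\Lres$-sentence, uniformly in $(R,V)$. In the case of an inclusion we have $R\preceq R'$. So for $a\in R^m$ the tuple $\pi g(a)$ is the same in both structures, and Theorem \ref{rqe} applies again.
\end{proof}
For instance, an extension of $(R,V)$ that does not enlarge the residue field is always elementary.

\begin{corollary}\label{absolute}
If $\bk_\emptyset$ eliminates quantifiers, then so does $(R,V)$. If $\bk_\emptyset$ is model complete, then so is $(R,V)$.
\end{corollary}
\begin{proof}
In Theorem \ref{main}, replace $\theta$ by an equivalent quantifier-free, respectively existential, formula. Then translate back using (\ref{back}).
\end{proof}

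\begin{remark}
Suppose that $\bk_R$ is o-minimal and $(R_0,V_0)\preceq(R,V)$. By \cite{m1} and \cite{m2}, the definable sets of the residue field of $(R_0,V_0)$ are finite unions of differences of residues of $R_0$-definable sets. So $\bk_\emptyset$ eliminates quantifiers once constants for $R_0$ are added to $T$, and Corollary \ref{absolute} gives Theorem \ref{old} a).
\end{remark}
Because $\bk^*$ is arbitrary, we also obtain transfer results. For pure real closed fields, part b) below is contained in \cite{hhp}.

\begin{corollary}\label{transfer}
Consider a structure $(R,\bk^*,\pi)$.
\begin{itemize}
\item[$a)$] If $\sigma\colon R^m\to R$ is definable in $(R,\bk^*,\pi)$, then $\Gamma\sigma$ is contained in a finite union of graphs of $R$-definable functions.
\item[$b)$] If $\bk^*$ is weakly o-minimal, then every subset of $R$ definable in $(R,\bk^*,\pi)$ is a finite union of convex sets.
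\end{itemize}
\end{corollary}
\begin{proof}
For a), write $\Gamma\sigma=\{(x,y):\ \pi h(x,y)\in Y\}$, where $h$ is an $R$-definable map into $I^l$. If $h_x$ were continuous at $\sigma(x)$, then $\pi h_x$ would be constant near $\sigma(x)$, as $\ma\neq\{0\}$. This is impossible, since $\Gamma\sigma$ is a graph. So $\sigma(x)$ is a point of discontinuity of $h_x$, and these points are enumerated by finitely many $R$-definable functions of $x$.

For b), write the given set as $X=\{y:\ \pi h(y)\in Y\}$, where $h\colon R\to I^l$ is $R$-definable. It suffices to consider $X\cap J$, for an interval $J$ on which each $h_i$ is monotone. Replacing some $h_i$ by $1-h_i$, we may assume that all are nondecreasing on $J$. Put $u=(h_1+\dots+h_l)/l$. Then $|h(y)-h(z)|\leq l|u(y)-u(z)|$ for $y,z\in J$, so $\pi u(y)$ determines $\pi h(y)$. Hence $X\cap J$ is the preimage of $\pi u(X\cap J)$ under the monotone map $\pi u|_J$. By Corollary \ref{stable}, $\pi u(X\cap J)$ is a finite union of convex sets, and so is its preimage.
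\end{proof}
Finally, consider a non-archimedean $R\models T$ in which the convex hull $\mathcal{O}$ of $\mathbb{Q}$ has residue field $\mathbb{R}$. The induced structure on $\mathbb{R}$ is weakly o-minimal by \cite{bp}, hence o-minimal, as observed in \cite{hpp}. It turns out to be an invariant of $T$.

\begin{corollary}
All such pairs $(R,\mathcal{O})$ have the same residue structure $\bk_\emptyset$. They are elementarily equivalent, and every inclusion between two of them is elementary. Every subset of $\mathbb{R}^n$ definable with parameters in one of them is definable in this common structure.
\end{corollary}
\begin{proof}
Let $X$ be $\emptyset$-definable. The function $\dist(\cdot,X)$ induces a $1$-Lipschitz function on $\mathbb{R}^n$ with zero set $\pi X$. Its values at rational points are determined by $T$, so $\pi X$ is determined by $T$. Now use Corollaries \ref{stable} and \ref{ake}.
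\end{proof}

\section{Valuational cuts and completions}\label{scuts}

We return to an arbitrary admissible subgroup $G$. Let $\Llip$ be the language with a function symbol for each $F\in\bigcup_{m\geq0}\Lambda_m$. Both $I$ and $Q_G$ are $\Llip$-structures, and $\pi\colon I\to Q_G$ is a surjective homomorphism. In this section we extend $\pi$ to $R$ by $0$ outside $I$. Then $G$ is definable in $(R,Q_G,\pi)$ by the conditions $|x|\leq1$ and $\pi|x|=0$.

\begin{theorem}\label{groups}
Let $\La^*\supseteq\Llip$. Consider the structures $(R,Q^*,\pi)$, where $R\models T$, $G$ is admissible, and $Q^*$ is an $\La^*$-expansion of $Q_G$. Every formula $\phi(x,\xi)$ is equivalent, in all of them, to a formula $\theta(\pi g(x),\xi)$, with $g$ a $\emptyset$-definable map into some $I^l$ and $\theta$ an $\La^*$-formula.
\end{theorem}
\begin{proof}
Repeat the proof of Theorem \ref{rqe} with two changes. In an atomic formula of the second sort, replace each term $h_i$ by the function that equals $h_i$ where $h_i\in I$ and equals $0$ elsewhere. In (\ref{exists}), write the first conjunct as $\overline F(\pi g(x),\eta)=0$.
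\end{proof}
Let $C$ be a nonempty proper initial segment of $R$. It is {\em valuational\/} if the convex subgroup $G=\{\epsilon:\ C+\epsilon=C\}$ is nonzero. After an affine change of variable, $0\in C$ and $1\notin C$. Then $G$ is admissible and $C$ is a union of cosets of $G$. Theorem \ref{groups} thus describes, for fields, the structures studied in \cite{em2}, without condition $\ast$:

\begin{corollary}
Let $C$ be valuational, with $0\in C$ and $1\notin C$. Every set definable in $(R,C)$ has the form $\{x:\ \pi g(x)\in Y\}$, where $g$ is an $R$-definable map into some $I^l$ and $Y$ is definable in $\big(Q_G,\pi(C\cap I)\big)$.
\end{corollary}
We next determine which quotients occur. A sentence is {\em positive\/} if it is built from atomic formulas using only $\wedge,\vee,\exists,\forall$. Let $T^+$ be the set of positive $\Llip$-sentences true in $I$. We use Lyndon's theorem in the following form (\cite{lyndon}; see also the proof of Theorem 3.2.4 in \cite{changkeisler}).

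\begin{fact}\label{lyndon}
If every positive sentence true in a structure $A$ is true in a structure $B$, then there are $A'\equiv A$, $B'\equiv B$ and a surjective homomorphism $A'\to B'$.
\end{fact}

\begin{theorem}\label{occur}
An $\Llip$-structure $Q$ is elementarily equivalent to some $Q_G$ if and only if $Q\models T^+\cup\{0\neq1\}$. It is elementarily equivalent to $Q_\ma$ for some pair $(R,V)$ if and only if, in addition, it has no zero divisors.
\end{theorem}
\begin{proof}
The conditions are necessary, since surjective homomorphisms preserve positive sentences and $\bk$ is a field.

Suppose $Q\models T^+\cup\{0\neq1\}$. Apply Fact \ref{lyndon} to $I$ and $Q$, and take an ultrapower of the resulting homomorphism. By the Keisler--Shelah theorem, we may thus assume that there are $R\models T$ and a surjective homomorphism $\rho\colon I\to Q$, where $I$ is the unit interval of $R$. Put
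$$G=\{x\in[-1,1]:\ \rho(|x|)=0\}.$$
Then $1\notin G$. Since $\rho$ respects $\min(x,y)$, the set $G$ is convex. Since $\rho$ respects $\min(1,x+y)$, it is a subgroup. If $x\leq y$ in $I$, then the identities $y-x=|y-x|$ and $y=\min(1,x+(y-x))$ show that $\rho(x)=\rho(y)$ if and only if $y-x\in G$.

Suppose first that $G=\{0\}$, so that $Q\cong I$. Take $t>R$ in an elementary extension, and let $V$ be the convex hull of $R$ in $R\langle t\rangle$. Each element $f(t)$ of $V$, with $f$ definable over $R$, is congruent modulo $\ma$ to exactly one element of $R$, namely $\lim_{y\to\infty}f(y)$. Hence $Q_\ma\cong I\cong Q$, and both assertions hold.

Otherwise $G$ is admissible and $Q\cong Q_G$. Suppose also that $Q$ has no zero divisors, and put $V=\{0\}\cup\{x\neq0:\ 1/x\notin G\}$. This is a proper, symmetric, convex subset of $R$ containing $1$, and it is closed under doubling and squaring. So it is a convex subring. Its set of non-units is $G$.
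\end{proof}
By Theorems \ref{groups} and \ref{occur}, the completions of the theory ``$T$ together with a proper convex subring'' correspond bijectively to the completions of $T^+$ in which $0\neq1$ and there are no zero divisors.

\section{Uniform finiteness}\label{suf}

A structure has {\em uniform finiteness\/} if the finite members of each definable family have bounded size. In this section $\mathcal{R}$ is a big elementary extension of $R$, and a {\em trace\/} is a set $X\cap R^n$ with $X$ definable in $\mathcal{R}$. We use three known results.

\begin{fact}\label{three}
\begin{itemize}
\item[$a)$] {\rm(\cite{bp})} Every set definable in the expansion of $R$ by all traces is a trace. In particular, this expansion and its reduct $(R,V)$ are weakly o-minimal.
\item[$b)$] {\rm(\cite{hhp}, Lemma 3.3)} Let $M$ be a sufficiently saturated weakly o-minimal expansion of an ordered group. If $M^{eq}$ does not have uniform finiteness, then $M$ defines an equivalence relation on $M$ with convex classes whose quotient is infinite and discretely ordered.
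\item[$c)$] {\rm(\cite{ck}, Section 3)} For every finite tuple $t$ in $\mathcal{R}$ there is $t'$ with $\tp(t'/R)=\tp(t/R)$ such that neither $\tp(t/Rt')$ nor $\tp(t'/Rt)$ divides over $R$.
\end{itemize}
\end{fact}
Part c) follows from the existence of strictly invariant extensions of types over models. We use it to obtain separated tuples, a device from \cite{bp}; the link between separation and dividing appears in \cite{em1}.

\begin{theorem}
The structure $(R,V)^{eq}$ has uniform finiteness.
\end{theorem}
\begin{proof}
We may assume that $(R,V)$ is sufficiently saturated. Suppose that $E$ is an equivalence relation as in Fact \ref{three} b). The set of points of $R$ that are endpoints of classes is definable in $(R,V)$. It contains no interval, because $R/E$ is discrete, so it is finite. Thus all but finitely many classes are bounded above and have no supremum in $R$.

The relation ``$y$ lies above the class of $x$'' is the trace of a set $S\subseteq\mathcal{R}^2$, definable over $Rt$ for a finite tuple $t$. If the class of $x\in R$ is bounded above and has no supremum, then some boundary point of $S_x$ realizes the cut of $R$ just above that class. Apart from finitely many $x$, the boundary points of $S_x$ are the values of finitely many $Rt$-definable functions on intervals, each continuous and either constant or strictly monotone. For each of these functions, the set of $x\in R$ at which it realizes the cut above the class of $x$ is a finite union of convex sets, by Fact \ref{three} a).

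So there are one such function $f_t$ and a convex set $D\subseteq R$ in its domain, containing infinitely many classes, such that $f_t(x)$ realizes the cut above the class of $x$ for all $x\in D$. The function $f_t$ must be strictly increasing. Take $t'$ as in Fact \ref{three} c). Then $f_{t'}$ has the same properties.

Let $K<K'$ be consecutive classes contained in $D$, and let $c$ be the cut between them. Pick $x\in K$ and $y\in K'$. Since $f_t(K)<y<f_t(K')$, the elements
$$u=f_t(x)\quad\mbox{and}\quad v=f_t^{-1}(y)$$
exist and realize $c$. So do $u'=f_{t'}(x)$ and $v'=f_{t'}^{-1}(y)$. A closed interval whose endpoints both realize $c$ has infinitely many pairwise disjoint conjugates over $R$, so it divides over $R$. By the choice of $t'$, neither $u'$ nor $v'$ lies in the closed interval with endpoints $u,v$, and conversely. The two intervals are therefore disjoint. Say $u,v<u',v'$; the other case is symmetric. Then
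$$f_t(x)<f_{t'}(x)\quad\mbox{and}\quad f_t(v)=y=f_{t'}(v')>f_{t'}(v).$$
Thus $f_t-f_{t'}$ takes both signs on $[x,y]$. There are infinitely many pairwise disjoint intervals $[x,y]$ of this kind, which contradicts the o-minimality of $\mathcal{R}$.
\end{proof}

\section{An example}\label{sexample}

We finish by showing that Theorem \ref{main} has no absolute version, even with constants. The construction is in the spirit of the examples in Section 2 of \cite{em2}. Here $T$ is the theory of the real exponential field, and $P\subseteq\mathbb{R}$ is its prime model, which is countable.

By compactness there is a model $R=P\langle t_i:\ i<\omega_1\rangle$ in which $t_i>P\langle t_j:\ j>i\rangle$ for every $i$. Let $\mathcal{O}$ be the convex hull of $\mathbb{Q}$ in $R$, and let $\mu$ be its maximal ideal.

\begin{lemma}\label{exlemma}
\begin{itemize}
\item[$a)$] $\mathcal{O}=P+\mu$.
\item[$b)$] If $i_1<\dots<i_r<j$ and $x\in P\langle t_{i_1},\dots,t_{i_r}\rangle$ satisfies $x>\mathcal{O}$, then $x>t_j$. Hence every countable subset of $\mu$ has an upper bound in $\mu$.
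\end{itemize}
\end{lemma}
\begin{proof}
Adjoin $t_{i_r},\dots,t_{i_1}$ to $P$ in this order. Each step adjoins an element $t$ above the model built so far. An element $f(t)\in\mathcal{O}$ of the new model is congruent modulo $\mu$ to the element $\lim_{y\to\infty}f(y)$ of the old one. This gives a) by induction.

For b), write $x=f(t_{i_1},\dots,t_{i_r})$ with $f$ $\emptyset$-definable. For $c\in P\langle t_j\rangle$, the inequality $c<x$ is equivalent to
$$\mbox{for all large }y_r,\ \dots,\mbox{ for all large }y_1,\quad c<f(y_1,\dots,y_r).$$
This is a formula in $c$ without parameters. It holds for all $c\in P$, and $P\preceq R$, so it holds for $c=t_j$. It follows that a countable subset of $\mu$ is bounded by $1/t_j$ for all large $j<\omega_1$.
\end{proof}
Fix a real number $\alpha\in(0,1)\setminus P$. Let $e(y)=\exp(t_0^{\,y})$, an increasing bijection $R\to R^{>1}$, and put
$$C=\{y:\ y<r\mbox{ for some rational }r<\alpha\},\qquad V=\bigcup_{y\in C}[-e(y),e(y)].$$
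We have $2\in V$, and $e(r)^2<e(r')$ for rationals $r<r'$. So $V$ is a proper convex subring, and $C=e^{-1}(V)$.

\begin{theorem}
The structure $(R,V)$, with constants for all elements of $R$, is not model complete and does not have definable Skolem functions.
\end{theorem}
\begin{proof}
By Lemma \ref{exlemma} a), every $y\notin C$ exceeds some rational number greater than $\alpha$. So both $V$ and $R\setminus V$ are countable unions of $R$-definable sets. The same is then true of every set existentially definable in $(R,V)$ with parameters. The set $\mu=\{\epsilon:\ C+\epsilon=C\}$ is definable in $(R,V)$. Each nonempty $R$-definable subset of $\mu$ has its supremum in $\mu$. By Lemma \ref{exlemma} b), $\mu$ is therefore not a countable union of $R$-definable sets. This proves the first assertion.

For each $\epsilon>\mu$ there is $y\in C$ with $y+\epsilon\notin C$. Suppose that a function $\sigma$, definable in $(R,V)$, chooses such a $y$. By Corollary \ref{transfer} a), there is an $R$-definable $f$ with $f(n)=\sigma(1/n)$ for infinitely many $n\in\mathbb{N}$. Say $f$ is definable over $M=P\langle t_{i_1},\dots,t_{i_k}\rangle$, and let $j>i_1,\dots,i_k$. For rationals $r<\alpha<r'$, the set $\{y:\ r<f(y)<r'\}$ contains infinitely many natural numbers. So it contains an interval $(n,x)$ with $n\in\mathbb{N}$, $x\in M\cup\{\infty\}$ and $x>\mathcal{O}$. By Lemma \ref{exlemma} b), it contains $t_j$. Thus $f(t_j)$ has standard part $\alpha$, contrary to Lemma \ref{exlemma} a).
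\end{proof}
Definable Skolem functions for valuational cuts were asserted in \cite{lsh}, and a gap in the proof was noted in \cite{em2}. The example shows that the assertion fails, even for convex subrings.

\end{document}
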